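\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{context}[theorem]{Context}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bbP}{{\mathbb P}}

\begin{document}

\title{The revised GCH may fail under dependent choice}
\author{Claude}
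\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from supercompact cardinals, we show that Shelah's revised GCH is not provable in ZF + DC. In our model the small sets are exactly those of the ground model, so GCH may hold below $\aleph_\omega$. Yet there is a cardinal $\lambda$ such that $\lambda^{[\kappa]}=\lambda$ fails for every regular uncountable $\kappa<\aleph_\omega$, and the Galvin--Hajnal rank of $\lambda$ is as large as we like for all the relevant filters at once. The same construction shows that AC$_{<\mu}$ cannot be omitted from Shelah's rank theorem for limits $\mu$ of measurable cardinals.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0 \quad Introduction
\begin{enumerate}
\item[] [We state the results and relate them to earlier work.]
\end{enumerate}
\noindent \S1 \quad Preliminaries
\begin{enumerate}
\item[] [We fix the large cardinals and define trees carrying ultrafilters.]
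\end{enumerate}
\noindent \S2 \quad Lifting and reflecting
\begin{enumerate}
\item[] [We give two ways of finding one tree above many. The first uses strong compactness. The second uses an embedding whose target model contains the trees of all higher coordinates.]
\end{enumerate}
\noindent \S3 \quad Systems
\begin{enumerate}
\item[] [A system has a tree at each of $\mu$ coordinates. We prove that systems can be amalgamated, glued and fused.]
\end{enumerate}
\noindent \S4 \quad The model and its homogeneity
\begin{enumerate}
\item[] [A generic chain of systems generates a model $N$ of ZF. What a condition says about $N$ depends only on a finite stem.]
\end{enumerate}
\noindent \S5 \quad Dependent choice and long ranks
\begin{enumerate}
\item[] [We show that $N$ satisfies DC, has no new small sets, and violates the revised GCH.]
\end{enumerate}

\section{Introduction}

For a regular $\kappa<\lambda$, the statement $\lambda^{[\kappa]}=\lambda$ means that there are $\lambda$ subsets of $\lambda$, each of size $\kappa$, such that every subset of $\lambda$ of size $\kappa$ is covered by fewer than $\kappa$ of them. The revised GCH theorem of Shelah \cite{Sh460} says, in ZFC, that if $\mu>\aleph_0$ is strong limit and $\lambda\ge\mu$, then $\lambda^{[\kappa]}=\lambda$ for every large enough regular $\kappa<\mu$. In terms of the Galvin--Hajnal rank, it gives $\rk_D(\lambda)<\lambda^+$ for every sufficiently complete filter $D$ on a cardinal below $\mu$; see \cite{Sh829} and \cite[0.2]{Sh938}. Recall that $\rk_D(f)=\sup\{\rk_D(f')+1:f'<_Df\}$, where an ordinal stands for a constant function. Under DC this is well defined for $\aleph_1$-complete $D$.

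The paper \cite{Sh938} belongs to a program, pursued also in \cite{Sh497,Sh835,Sh955,Sh1005}, of recovering such arithmetic in ZF + DC with little further choice. Its main application is the following.

\begin{theorem}[{\cite[4.4]{Sh938}}]\label{old}
{\rm [ZF + DC + AC$_{<\mu}$]} Let $\mu$ be a singular limit of measurable cardinals. For every ordinal $\zeta$ there is $\kappa<\mu$ such that $\rk_D(\zeta)=\zeta$ for every $\kappa$-complete ultrafilter $D$ on a cardinal below $\mu$.
\end{theorem}

The introduction of \cite{Sh938} poses the problem of weakening AC$_{<\mu}$, and raises the hope of getting results in ZF + DC alone. We show that DC alone yields neither Theorem \ref{old} nor the revised GCH.

\begin{theorem}\label{main}
{\rm [ZFC]} Let $\mu$ be an uncountable cardinal. Suppose there is a set of supercompact cardinals above $\mu$ of order type $\mu$, with first element $\sigma$ and supremum $\lambda$. Then for every ordinal $\Lambda$ there are a generic extension $V[G]$ and a transitive model $N$ of {\rm ZF + DC}, $V\subseteq N\subseteq V[G]$, such that:
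\begin{enumerate}
\item[(a)] $N$ and $V$ have the same sets of rank $<\sigma$;
\item[(b)] every cardinal $\ge\lambda$ of $V$ is a cardinal of $N$;
\item[(c)] $N$ contains a sequence $\langle C_\alpha:\alpha<\Lambda\rangle$ of non-empty subsets of ${}^\mu\lambda$ such that if $\alpha<\beta$, $f\in C_\alpha$ and $f'\in C_\beta$, then $f(i)<f'(i)$ for all but countably many $i<\mu$.
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{concl}
Take $\Lambda\ge\lambda^+$ in Theorem \ref{main}. Then in $N$:
\begin{enumerate}
\item[(1)] $\rk_D(\lambda)\ge\Lambda$ for every $\aleph_1$-complete filter $D$ on a set $Y\subseteq\mu$ which contains the cofinite subsets of $Y$;
\item[(2)] $\lambda^{[\kappa]}=\lambda$ fails for every regular uncountable $\kappa\le\mu$.
\end{enumerate}
Hence, if {\rm ZFC} is consistent with a proper class of supercompact cardinals, then {\rm ZF + DC} is consistent with each of the following:
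\begin{enumerate}
\item[(3)] $2^{\aleph_n}=\aleph_{n+1}$ for all $n$, and both the covering form and the rank form of the revised GCH fail at $\aleph_\omega=\beth_\omega$;
\item[(4)] $\mu$ is a singular limit of measurable cardinals, $V_\mu$ is well orderable, and the conclusion of Theorem \ref{old} fails.
\end{enumerate}
\end{conclusion}

For an ultrafilter $D$, $\rk_D(\lambda)$ is the order type of ${}^Y\lambda/D$. So in (4) a single ordinal is moved by infinitely many measurable cardinals, which is impossible in ZFC by a lemma of Kunen \cite{Ku}. We make no claim about Conjecture 0.1 of \cite{Sh938} as stated there, with the hypothesis AC$_{<\mu}$; our models show that this hypothesis cannot be deleted from it.

\begin{remark}
In (c) the sets $C_\alpha$ cannot be replaced by single functions. Suppose that in the model of (3) there were, for infinitely many $n$, a sequence of $\lambda^+$ functions from $\omega_n$ to $\lambda$ increasing modulo countable sets. By countable choice these sequences and $V_\mu$ would lie in one model $L[A]$ of ZFC, contradicting \cite{Sh460} there. So the ZFC theorem holds in every inner model with choice, and the failure cannot be imported from any of them.
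\end{remark}

\begin{discussion}
Choiceless failures of the singular cardinals hypothesis were obtained by Apter and Koepke \cite{AK}, Gitik and Koepke \cite{GK}, and Fernengel and Koepke \cite{FK}. Those results concern the size of power sets. We take from them the device of keeping a long sequence of equivalence classes while losing the sequence of representatives. Our functions are made of Prikry points for overlapping embeddings, as in Gitik's forcings \cite{Gi19,Gi20}. Distinct coordinates are handled as in Magidor's iteration \cite{Ma}, and each coordinate carries a tree Prikry forcing; see \cite{Gi10}. The idea that an embedding can absorb a Prikry forcing living above its critical point goes back to Gitik and Shelah \cite{GS}.

At coordinate $i$, a member of $C_\alpha$ will have a point typical for the ultrafilter derived from an embedding $j_i:V\to M_i$ with seed $\alpha$. The difficulty is DC. The forcing creates new $\omega$-sequences $\langle\alpha_n:n<\omega\rangle$ of ordinals, and we must then choose from the sets $C_{\alpha_n}$. Such a sequence is not a seed for $j_i$. However, $M_i$ contains the Prikry forcing which added it. So coordinate $i$ can carry a reflected copy of that forcing, and what we call a link records how the copy matches the original. In any one system only countably many coordinates are reflected, and this is enough for DC.
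\end{discussion}

\section{Preliminaries}

\begin{context}\label{ctx}
In \S1--\S3 we work in $V\models{\rm ZFC}$. List the supercompact cardinals of Theorem \ref{main} in increasing order as
\[
\sigma_0<\rho_0<\sigma_1<\rho_1<\dots<\sigma_i<\rho_i<\cdots\qquad(i<\mu).
\]
Let $\nu_i$ be the first inaccessible above $\rho_i$. Then $\nu_i<\sigma_{i+1}$ and $\sup_{\ell<i}\nu_\ell<\sigma_i$. We may assume $\Lambda>\lambda$. For each $i<\mu$ fix an ultrapower embedding $j_i:V\to M_i$ with critical point $\rho_i$ such that $j_i(\rho_i)>\Lambda$ and ${}^\lambda M_i\subseteq M_i$. Of $\sigma_i$ we use only that it is strongly compact.
\end{context}

\begin{definition}\label{tree}
1) A \emph{tree} $T$ consists of non-empty levels $T(n)$ for $n<\omega$, restriction functions from $T(n+1)$ onto $T(n)$, an ultrafilter $W_0=W^T_0$ on $T(0)$, and for each node $x$ an ultrafilter $U_x$ on the set $\suc(x)$ of its immediate successors. All these ultrafilters are $\aleph_1$-complete, and they may be principal. We call $T$ \emph{$\sigma$-complete} if they are all $\sigma$-complete, and \emph{rooted} if $T(0)$ is a singleton. An \emph{$i$-tree} is a $\sigma_i$-complete tree belonging to $V_{\nu_i}$.

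2) For $x\in T(n)$ and $m\ge n$ define an ultrafilter $U^m_x$ on $T(m)$. Let $U^n_x$ be principal at $x$, and let
\[
A\in U^{m+1}_x\iff\{y\in T(m):A\cap\suc(y)\in U_y\}\in U^m_x .
\]
Let $A\in W_m$ iff $\{x\in T(0):A\in U^m_x\}\in W_0$. The words ``almost all'' refer to these ultrafilters.

3) For an infinite $L\subseteq\omega$, $T\rest L$ is the tree formed by the levels in $L$, with the ultrafilters from part (2). For a node $x$, $T/x$ is the rooted tree of extensions of $x$. We renumber the levels of such trees by $\omega$, but sometimes refer to a level by its old number.

4) Let $e:\omega\to\omega$ be strictly increasing. A \emph{map} $\pi:T'\to T$ \emph{along} $e$ sends $T'(n)$ into $T(e(n))$, commutes with restrictions, and for every $x\in T'(n)$ projects $U_x$ to $U^{e(n+1)}_{\pi(x)}$. It is \emph{level preserving} if $e$ is the identity. It is \emph{exact} if it also projects $W^{T'}_0$ to $W^T_{e(0)}$; it then projects $W^{T'}_n$ to $W^T_{e(n)}$ for all $n$.

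5) A \emph{large subtree} of $T$ is a set $T'$ of nodes, closed under restriction, such that $T'\cap T(0)\in W_0$ and $T'\cap\suc(x)\in U_x$ for $x\in T'$. With the restricted ultrafilters it is a tree, and its inclusion in $T$ is an exact map.
\end{definition}

\begin{observation}\label{large}
In a $\sigma$-complete tree, the intersection of fewer than $\sigma$ large subtrees is large. If $A_n\in W_n$ for all $n$, there is a large subtree $T'$ with $T'(n)\subseteq A_n$ for all $n$.
\end{observation}

\begin{proof}
The first statement is clear. For the second, let $B_n$ be the set of $x\in T(n)$ such that $A_m\in U^m_x$ for all $m\ge n$. Then $B_n\subseteq A_n$, $B_0\in W_0$, and $B_{n+1}\cap\suc(x)\in U_x$ for $x\in B_n$. Keep the nodes all of whose restrictions lie in $\bigcup_nB_n$.
\end{proof}

\begin{claim}\label{box}
Let $F\subseteq\mu$ be finite, and for $\ell\in F$ let $U_\ell$ be a $\sigma_\ell$-complete ultrafilter on $X_\ell\in V_{\nu_\ell}$. Call $\prod_{\ell\in F}A_\ell$ a \emph{box} if each $A_\ell\in U_\ell$. Let $h:\prod_{\ell\in F}X_\ell\to Z$.

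1) If $|Z|<\sigma_{i+1}$, there is a box on which $h(x)$ depends only on $x\rest(i+1)$.

2) If $|Z|<\sigma_0$, then $h$ is constant on a box. So the boxes generate an ultrafilter, the \emph{product} of the $U_\ell$, which is $\sigma_{\min F}$-complete.
\end{claim}

\begin{proof}
Let $\ell=\max F$, where in part (1) we may assume $\ell>i$. There are fewer than $\sigma_\ell$ functions from $\prod_{\ell'\in F\cap\ell}X_{\ell'}$ to $Z$. So the function $h(-,x_\ell)$ is the same for all $x_\ell$ in some $A_\ell\in U_\ell$. Repeat the argument with this function.
\end{proof}

In particular, to show that an ultrafilter equals the product, it suffices to show that it contains every box.

\section{Lifting and reflecting}

\begin{claim}[Lifting]\label{lift}
Let $T$ be an $i$-tree and $|I|<\sigma_i$. For $u\in I$ let $L_u\subseteq\omega$ be infinite, let $T_u$ be an $i$-tree, and let $\pi_u:T_u\to T\rest L_u$ be an exact level preserving map. Then there are an $i$-tree $T'$ and exact level preserving maps
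\[
\pi:T'\to T,\qquad\psi_u:T'\rest L_u\to T_u\quad(u\in I)
\]
such that $\pi_u\circ\psi_u=\pi$ on $T'\rest L_u$. If $T$ and all the $T_u$ are rooted and $0\in L_u$ for all $u$, then $T'$ can be chosen rooted.
\end{claim}

\begin{proof}
We may assume that $I$ is an ordinal. Let $k_u(0)<k_u(1)<\cdots$ list $L_u$. Add to each tree a dummy node $*$ at level $-1$, with $U_*=W_0$, and put $k_u(-1)=-1$ and $\pi_u(*)=*$.

A \emph{selector} is a function $c$ which assigns a node $c(u,x,y)\in\suc(x)$ to each $u\in I$, $x\in T_u(n)$ and $y\in T(k_u(n+1))$, for $n\ge-1$. Let $\cS\in V_{\nu_i}$ be the set of selectors. Given $\bar A=\langle A_{u,x}\rangle$ with $A_{u,x}\in U_x$, let $\cS_{\bar A}$ be the set of selectors $c$ such that for all $u$, $n$ and $x\in T_u(n)$,
\[
c(u,x,y)\in A_{u,x}\quad\text{and}\quad\pi_u(c(u,x,y))=y\qquad\text{for $U^{k_u(n+1)}_{\pi_u(x)}$-almost all }y .
\]
This set is non-empty, because almost every such $y$ belongs to $\pi_u[A_{u,x}]$. Shrinking the $A_{u,x}$ shrinks $\cS_{\bar A}$. So these sets generate a proper $\sigma_i$-complete filter, which we extend to a $\sigma_i$-complete ultrafilter $S$ on $\cS$.

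Let $T''(k)=\cS^{k+1}\times T(k)$, and let $\pi$ be the projection to $T$. The successor of $(c_0,\dots,c_k,y)$, for $k\ge-1$, is obtained by first choosing $c_{k+1}$ according to $S$ and then a successor of $y$ according to $U_y$. That is, we use the sum of these ultrafilters in this order. Then $\pi$ is an exact map.

Define $\psi_u$ by recursion. Let $\psi_u(*)=*$. If $z=(c_0,c_1,\dots,y)$ has level $k_u(n+1)$ and $z^-$ is its restriction to level $k_u(n)$, let
\[
\psi_u(z)=c_{k_u(n)+1}\bigl(u,\psi_u(z^-),y\bigr).
\]
Call $z$ \emph{$u$-good} if $\pi_u(\psi_u(z))=\pi(z)$. The dummy node is $u$-good.

\smallskip\noindent
$(*)$ If $z$ is $u$-good of level $k_u(n)$ and $B\in U_{\psi_u(z)}$, then almost all extensions of $z$ to level $k_u(n+1)$ are $u$-good and are sent by $\psi_u$ into $B$.

\smallskip\noindent
[Why? Let $x=\psi_u(z)$, so $\pi_u(x)=\pi(z)$. Take $\bar A$ with $A_{u,x}=B$. The next selector lies in $\cS_{\bar A}$ almost always. Once it is fixed, the final node $y$ is distributed according to $U^{k_u(n+1)}_{\pi_u(x)}$, and the later selectors play no role.]

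\smallskip
Hence almost all nodes of each level in $L_u$ are $u$-good. By \ref{large} there is a large subtree $T'$ of $T''$ in which all of them are, for every $u$. By $(*)$ each $\psi_u$ is an exact map on $T'\rest L_u$. In the rooted case $c_0$ is irrelevant, so we fix it instead of choosing it by $S$.
\end{proof}

Now let $R$ be a $\sigma_{i+1}$-complete tree whose levels belong to $V_\lambda$. By \ref{ctx}, $M_i$ contains $R$ and every function from the nodes of $R$ to $M_i$. Also $R$ has rank less than $j_i(\rho_i)$.

\begin{definition}\label{link}
Let $R$ be as above and let $Q$ be an $i$-tree. A \emph{link} from $R$ to $Q$ along $e$ is a map $\tau:R\to j_i(Q)$ along $e$, in the sense of $M_i$, such that for every $n$ and $t\in R(n)$,
\[
W^Q_{e(n)}=\{X\subseteq Q(e(n)):\tau(t)\in j_i(X)\}.\leqno(\boxplus)_t
\]
It is a \emph{weak link} if $(\boxplus)_t$ is required only for almost all $t$ in each level.
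\end{definition}

A link composed with a map $R'\to R$ is again a link. By $(\boxplus)_t$, a link to $Q$ is also a link to every large subtree of $Q$.

\begin{claim}[Reflection]\label{refl}
Let $R$ be as above and $|I|<\sigma_i$. For $u\in I$ let $L_u\subseteq\omega$ be infinite, and let $\tau_u$ be a link from $R\rest L_u$ to an $i$-tree $Q_u$ along $e_u$. Let $\cE$ be a set of fewer than $\sigma_i$ triples $(u,w,h)$, where $L_u\subseteq L_w$, $h$ is a function from the nodes of $Q_u$ to the nodes of $Q_w$, and $j_i(h)\circ\tau_u=\tau_w$ on $R\rest L_u$.

Then there are an $i$-tree $Q$, a level preserving weak link $\tau$ from $R$ to $Q$, and exact maps $\psi_u:Q\rest L_u\to Q_u$ along $e_u$, such that:
\begin{enumerate}
\item[(a)] $j_i(\psi_u)\circ\tau=\tau_u$ on $R\rest L_u$;
\item[(b)] $h\circ\psi_u=\psi_w$ on $Q\rest L_u$, for $(u,w,h)\in\cE$.
\end{enumerate}
\end{claim}

\begin{proof}
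We may assume that $I$ is an ordinal. Let $Z$ be the set of pairs $d=(R^d,\langle\tau^d_u:u\in I\rangle)$ such that $R^d\in V_{\rho_i}$ is a $\sigma_i$-complete tree, $\tau^d_u:R^d\rest L_u\to Q_u$ is a map along $e_u$, and $h\circ\tau^d_u=\tau^d_w$ on $R^d\rest L_u$ for $(u,w,h)\in\cE$. Then $Z\in V_{\nu_i}$. Since $\sigma_i$ is below the critical point of $j_i$,
\[
d^*=(R,\langle\tau_u:u\in I\rangle)\in j_i(Z).
\]
Let $E=\{X\subseteq Z:d^*\in j_i(X)\}$ and $Q(n)=\{(d,t):d\in Z,\ t\in R^d(n)\}$. The initial ultrafilter of $Q$ chooses $d$ according to $E$ and then $t$ according to $W^{R^d}_0$. The ultrafilter at $(d,t)$ is copied from the one at $t$ in $R^d$. Put
\[
\tau(t)=(d^*,t),\qquad\psi_u(d,t)=\tau^d_u(t).
\]
These are maps, and (a) and (b) hold. By the definition of $E$, for $X\subseteq Q(n)$,
\[
X\in W^Q_n\iff\{t\in R(n):\tau(t)\in j_i(X)\}\in W^R_n.\leqno(*)
\]
There are fewer than $\sigma_{i+1}$ such sets $X$, and $W^R_n$ is $\sigma_{i+1}$-complete. So $(\boxplus)_t$ holds for almost all $t\in R(n)$.

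Finally let $n=\min L_u$ and $X\subseteq Q_u(e_u(0))$. By $(*)$ and (a), $\psi_u^{-1}[X]\in W^Q_n$ iff $\tau_u(t)\in j_i(X)$ for almost all $t\in R(n)$. As $\tau_u$ is a link, this holds iff $X\in W^{Q_u}_{e_u(0)}$. So $\psi_u$ is exact.
\end{proof}

\section{Systems}

\begin{definition}\label{sys}
A \emph{system} $p$ consists of the following.
\begin{enumerate}
\item[(a)] An $i$-tree $Q_i$ for each $i<\mu$.
\item[(b)] Finite sets $J_0\subseteq J_1\subseteq\cdots\subseteq\mu$ such that $Q_\ell$ is rooted for $\ell\in J_0$. The coordinates in $J=\bigcup_nJ_n$ are called \emph{frozen}.
\item[(c)] For each $i\in\mu\setminus J$, a level preserving link $\tau_i$ from $R_i$ to $Q_i$, where $R_i$ is defined next.
\end{enumerate}
Let $R$ be the rooted tree with $R(n)=\prod_{\ell\in J_n}Q_\ell(n)$ and the obvious restrictions. Its ultrafilter at $t\in R(n)$ is the product of the $U_{t_\ell}$ for $\ell\in J_n$ and the $W^{Q_\ell}_{n+1}$ for $\ell\in J_{n+1}\setminus J_n$. The tree $R_i$ is defined in the same way from the coordinates $\ell>i$ only, so it is $\sigma_{i+1}$-complete. We add the superscript $p$ when needed.
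\end{definition}

By \ref{box}, $W^R_m$ is the product of the $W^{Q_\ell}_m$ for $\ell\in J_m$. For $t\in R(n)$, $U^m_t$ is the product of the $U^m_{t_\ell}$ for $\ell\in J_n$ and the $W^{Q_\ell}_m$ for $\ell\in J_m\setminus J_n$. The same holds for $R_i$. The systems form a set. It is not empty: take $J=\emptyset$ and let all levels be singletons.

\begin{definition}\label{arrow}
An \emph{arrow} $\pi:q\to p$ consists of a strictly increasing $e:\omega\to\omega$ and maps $\pi_i:Q^q_i\to Q^p_i$ along $e$, for $i<\mu$, such that:
\begin{enumerate}
\item[(a)] $J^q_n\cap J^p=J^p_{e(n)}$ for all $n$; in particular $J^p\subseteq J^q$;
\item[(b)] $\pi_i$ is exact for $i\notin J^q_0$;
\item[(c)] $j_i(\pi_i)\circ\tau^q_i=\tau^p_i\circ\hat\pi$ for $i\notin J^q$.
\end{enumerate}
Here $\hat\pi:R^q_i\to R^p_i$ sends $t$ of level $n$ to $\langle\pi_\ell(t_\ell):\ell\in J^p_{e(n)},\ \ell>i\rangle$.
\end{definition}

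The function $\hat\pi$ is a map along $e$. Indeed, by (a) a coordinate in $J^p_{e(n+1)}\setminus J^p_{e(n)}$ lies in $J^q_{n+1}\setminus J^q_n$, so (b) applies to it. Hence the preimage of a box contains a box. It is immediate that a composite of arrows is an arrow.

\begin{definition}\label{stem}
Let $p$ be a system.

1) A \emph{shape} is a pair $(m,F)$ with $m<\omega$, $F\subseteq\mu$ finite and $F\cap J=J_m$. We call $m$ its level. A \emph{stem} of this shape is a member of $\prod_{\ell\in F}Q_\ell(m)$; a stem is understood to determine its shape. ``Almost all stems of shape $(m,F)$'' refers to the product of the $W^{Q_\ell}_m$. The nodes of $R(m)$ are the stems of shape $(m,J_m)$, and the root of $R$ is the \emph{trivial} stem.

2) The \emph{stem of an arrow} $\pi:q\to p$ has shape $(e(0),J^q_0)$, and its $\ell$-th entry is the image of the root of $Q^q_\ell$.

3) For a stem $s$ of shape $(m,F)$, the system $p/s$ has the trees $Q_\ell/s_\ell$ for $\ell\in F$ and $Q_i\rest[m,\omega)$ for $i\notin F$. Its finite sets are $J_{m+n}\cup F$, and its links are the old ones composed with the natural maps into the $R_i$. There is a natural arrow $p/s\to p$, with stem $s$.

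4) For an infinite $L\subseteq\omega$ with $0\in L$, the system $p\rest L$ is obtained by keeping only the levels in $L$. There is a natural arrow $p\rest L\to p$.

5) A \emph{pruning} of $p$ is obtained by replacing each $Q_i$ by a large subtree and restricting the links. It is a system, and the inclusions form an arrow into $p$.

6) An arrow $\pi:q\to p$ is a \emph{$k$-arrow} if $e(n)=n$ and $J^q_n=J^p_n$ for $n\le k$, and for $\ell\in J^p_k$ the map $\pi_\ell$ is an inclusion on the levels $\le k$. Such an arrow has trivial stem.
\end{definition}

\begin{observation}\label{basic}
1) An arrow into $p$ whose stem has level $\ge m$ factors through $p/t\to p$ for some $t\in R(m)$. An arrow with $\Rang(e)\subseteq L$ factors through $p\rest L\to p$.

2) Suppose we are given fewer than $\sigma_0$ sets, each containing almost all stems of some shape. Then $p$ has a pruning whose stems of these shapes all lie in the respective sets.

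3) If $p$ satisfies Definition \ref{sys} with weak links in place of links, then replacing the frozen trees by suitable large subtrees turns it into a system.
\end{observation}

\begin{proof}
Part (1) follows from the definitions. For (2), take a box inside each set and apply \ref{large}. For (3), do the same with the sets $\{t\in R_i(n):(\boxplus)_t\}$, of which there are at most $\mu$.
\end{proof}

From now on $L_0=\{0,2,4,\dots\}$ and $L_1=\{0,1,3,5,\dots\}$.

\begin{claim}[Amalgamation]\label{amalg}
Let $\pi^\varepsilon:p_\varepsilon\to p$, $\varepsilon<2$, be arrows with the same stem. Then there are a system $r$, an arrow $\pi:r\to p$ with that stem, and arrows $\psi^\varepsilon:r\rest L_\varepsilon\to p_\varepsilon$ with trivial stem, such that $\pi^\varepsilon\circ\psi^\varepsilon=\pi$ on $r\rest L_\varepsilon$.
\end{claim}

\begin{proof}
Let $\pi^\varepsilon$ be along $e_\varepsilon$, and let the common stem $s$ have shape $(m,F)$. Put $n_0=0$, $e(0)=m$ and $J^r_0=F$. For $k>0$ with $k\in L_\varepsilon$, choose $n_k>n_{k-1}$ so large that
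\[
e(k):=e_\varepsilon(n_k)>e(k-1)\qquad\text{and}\qquad J^r_{k-1}\cap J^{p_\varepsilon}\subseteq J^{p_\varepsilon}_{n_k},
\]
and let $J^r_k=J^r_{k-1}\cup J^{p_\varepsilon}_{n_k}$. For $k\in L_\varepsilon$ we then have $J^r_k\cap J^{p_\varepsilon}=J^{p_\varepsilon}_{n_k}$, and hence $J^r_k\cap J^p=J^p_{e(k)}$. The arrow $\pi$ will be along $e$, and $\psi^\varepsilon$ will send level $k$ to level $n_k$.

Let $\ell\in J^r$. Take $Q^p_\ell$ if $\ell\notin F$ and $Q^p_\ell/s_\ell$ if $\ell\in F$, and let $T$ be its restriction to the levels $e(k)$. Let $T_\varepsilon=Q^{p_\varepsilon}_\ell\rest\{n_k:k\in L_\varepsilon\}$. Then $\pi^\varepsilon_\ell:T_\varepsilon\to T\rest L_\varepsilon$ is exact, and all three trees are rooted if $\ell\in F$. Claim \ref{lift} gives $Q^r_\ell$, $\pi_\ell$ and $\psi^\varepsilon_\ell$.

The trees $R^r_i$ and the maps $\hat\pi$, $\hat\psi^\varepsilon$ are now defined. Let $i\notin J^r$. We have the link $\tau^p_i\circ\hat\pi$ on $R^r_i$ and the links $\tau^{p_\varepsilon}_i\circ\hat\psi^\varepsilon$ on $R^r_i\rest L_\varepsilon$. By \ref{arrow}(c),
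\[
j_i(\pi^\varepsilon_i)\circ\tau^{p_\varepsilon}_i\circ\hat\psi^\varepsilon=\tau^p_i\circ\hat\pi\qquad\text{on }R^r_i\rest L_\varepsilon .
\]
Claim \ref{refl}, applied to these three links and two equations, gives $Q^r_i$, $\tau^r_i$, $\pi_i$ and $\psi^\varepsilon_i$. Finish by \ref{basic}(3).
\end{proof}

\begin{claim}[Gluing]\label{glue}
Let $(m,F)$ be a shape of $p$ and $k<m$. Suppose that for almost every stem $s$ of this shape we are given an arrow $\pi^s:p^s\to p$ with stem $s$. Then there is a $k$-arrow $\pi:q\to p$ such that for every $t\in R^q(k+1)$, the arrow $q/t\to p$ factors through one of the $\pi^s$.
\end{claim}

\begin{proof}
Note that $\mu^{\aleph_0}<\sigma_0$ and $|V_{\nu_i}|<\sigma_{i+1}$. By \ref{box}, intersecting $\mu$ boxes, we find a box $A=\prod_{\ell\in F}A_\ell$ such that $\pi^s$ is defined for $s\in A$, and on $A$:
\begin{enumerate}
\item[$(*)_1$] the function $e$ of $\pi^s$ and the sets $J^*_n=J^{p^s}_n$ do not depend on $s$;
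\item[$(*)_2$] for every $i<\mu$, the pair $(Q^{p^s}_i,\pi^s_i)$ depends only on $s\rest(i+1)$.
\end{enumerate}
So $e(0)=m$ and $J^*_0=F$. By \ref{large} we may assume that $A_\ell$ is level $m$ of a large subtree $T_\ell$ of $Q^p_\ell$. Define
\[
e'(n)=n,\quad J^q_n=J^p_n\quad(n\le k),\qquad e'(k+1+n)=e(n),\quad J^q_{k+1+n}=J^*_n\quad(n<\omega),
\]
and let $L=[k+1,\omega)$. We shall define $q$, an arrow $\pi$ along $e'$ with $R^q(k+1)=A$, and for $s\in A$ an arrow $\psi^s:q/s\to p^s$ such that $\pi^s\circ\psi^s=\pi$ on $q/s$.

\smallskip\noindent
\underline{Case 1}: $\ell\in F$. Up to level $k+1$, let $Q^q_\ell$ be $T_\ell\rest\{0,\dots,k,m\}$. Fix $y\in A_\ell$. By $(*)_2$ there are fewer than $\sigma_\ell$ different pairs $(Q^{p^s}_\ell,\pi^s_\ell)$ with $s_\ell=y$. Apply the rooted case of \ref{lift} to them and to $Q^p_\ell/y$ restricted to the levels in $\Rang(e)$. Put the resulting tree above $y$. This defines $Q^q_\ell$, $\pi_\ell$ and the $\psi^s_\ell$.

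\smallskip\noindent
\underline{Case 2}: $\ell\in J^q\setminus F$. There are fewer than $\sigma_\ell$ different pairs $(Q^{p^s}_\ell,\pi^s_\ell)$. Apply \ref{lift} to them and to $Q^p_\ell\rest\Rang(e')$, with all the sets $L_u$ equal to $L$.

\smallskip\noindent
\underline{Case 3}: $i\notin J^q$. The frozen trees, and so $R^q_i$, $\hat\pi$ and the $\hat\psi^s$, have been defined. Let $I=\{s\rest i:s\in A\}$, so $|I|<\sigma_i$. For $u\in I$ let $(Q_u,\pi_u)$ be the common value of $(Q^{p^s}_i,\pi^s_i)$ for $s\supseteq u$. If $t$ is a node of $R^q_i\rest L$, its restriction $w$ to level $k+1$ satisfies $u\cup w\in A$. Put
\[
\tau_u(t)=\tau^{p^s}_i(\hat\psi^s(t)),\qquad\text{where }s=u\cup w .
\]
Above each $w$ this is a link, so $\tau_u$ is a link from $R^q_i\rest L$ to $Q_u$. By \ref{arrow}(c), $j_i(\pi_u)\circ\tau_u=\tau^p_i\circ\hat\pi$ on $R^q_i\rest L$. Apply \ref{refl} to the link $\tau^p_i\circ\hat\pi$, the links $\tau_u$ and these equations. We get $Q^q_i$, $\tau^q_i$, $\pi_i$, and maps $\psi_u$ into the $Q_u$. Let $\psi^s_i=\psi_{s\rest i}$.

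\smallskip
Clause (a) of \ref{refl} gives \ref{arrow}(c) for $\pi$ and for each $\psi^s$. The other requirements hold by construction. Finally apply \ref{basic}(3); this shrinks $A$ but leaves $\pi$ a $k$-arrow.
\end{proof}

A set $\cD$ of arrows into $p$ is \emph{dense} if for every arrow $\pi$ into $p$ some composite $\pi\circ\pi'$ belongs to $\cD$.

\begin{claim}\label{dense}
If $\cD$ is dense and $k<\omega$, there is a shape of level $>k$ almost all of whose stems are stems of members of $\cD$. Hence there is a $k$-arrow $q\to p$ such that for every $t\in R^q(k+1)$, the arrow $q/t\to p$ factors through a member of $\cD$.
\end{claim}

\begin{proof}
Suppose there is no such shape. There are only $\mu$ shapes, so by \ref{basic}(2) there is a pruning $p'$ of $p$ in which no stem of level $>k$ is the stem of a member of $\cD$. Take $t\in R^{p'}(k+1)$ and extend $p'/t\to p$ to a member of $\cD$. Its stem is a stem of $p'$ of level $>k$, a contradiction. The second statement follows by \ref{glue}.
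\end{proof}

\begin{claim}[Fusion]\label{fuse}
Let $\pi^k:p_{k+1}\to p_k$ be a $k$-arrow for each $k<\omega$. Then there are a system $q$ and arrows $\psi^k:q\to p_k$ such that $\psi^k=\pi^k\circ\psi^{k+1}$.
\end{claim}

\begin{proof}
Let $J^q_n=J^{p_n}_n$, which equals $J^{p_k}_n$ for all $k\ge n$. By \ref{arrow}(a), $J^q=\bigcup_kJ^{p_k}$. Fix $\ell\in J^q$ and $n<\omega$. For all large $k$, the first $n+1$ levels of $Q^{p_{k+1}}_\ell$ form a large part of those of $Q^{p_k}_\ell$. Let $Q^q_\ell(n)$ be the intersection of the sets $Q^{p_k}_\ell(n)$ over these $k$. By $\aleph_1$-completeness this defines an $\ell$-tree. On level $n$, let $\psi^k_\ell$ be the map given by the composite $p_{k'}\to p_k$ for any large enough $k'$; neither this map nor the target level depends on $k'$. Clauses (a) and (b) of \ref{arrow} are inherited from these composites.

For $i\notin J^q$, apply \ref{refl} to the links $\tau^{p_k}_i\circ\hat\psi^k$ on $R^q_i$ and the equations
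\[
j_i(\pi^k_i)\circ\tau^{p_{k+1}}_i\circ\hat\psi^{k+1}=\tau^{p_k}_i\circ\hat\psi^k\qquad(k<\omega).
\]
This gives $Q^q_i$, $\tau^q_i$ and the $\psi^k_i$. Finish by \ref{basic}(3).
\end{proof}

\section{The model and its homogeneity}

Systems and arrows always belong to $V$. Branches and infinite chains may belong to an extension of $V$.

\begin{definition}\label{branch}
1) A \emph{branch} of $p$ is a function $g$ on $\mu\times\omega$ such that $\langle g(i,n):n<\omega\rangle$ is a branch of $Q_i$ for each $i$. An arrow $q\to p$ sends branches of $q$ to branches of $p$. We identify the branches of $p\rest L$ with those of $p$, and the branches of $p/s$ with the branches of $p$ through $s$.

2) $\cX(g)$ is the set of functions on $\mu\times\omega$ of the form $(i,n)\mapsto h_{i,n}(g(i,c(n)))$, where $c:\omega\to\omega$ and the sequence of functions $h_{i,n}:Q_i(c(n))\to V_\lambda$ belong to $V$.

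3) For $\alpha<\Lambda$, an \emph{$\alpha$-code} for $p$ is a sequence $\langle h_i:i<\mu\rangle\in V$ of functions $h_i:Q_i(0)\to\rho_i$ such that for every $i\notin J$, $j_i(h_i)$ takes the value $\alpha$ at the image under $\tau_i$ of the root of $R_i$. Let $C_\alpha(g)$ be the set of functions $i\mapsto h_i(g(i,0))$, for all $\alpha$-codes $\langle h_i:i<\mu\rangle$.
\end{definition}

\begin{observation}\label{mono}
We have $g\in\cX(g)$. The sets $\cX(g)$ and $C_\alpha(g)$ are the same for $p$ and for $p\rest L$. If $\pi:q\to p$ and $g$ is a branch of $q$, then $\cX(\pi(g))\subseteq\cX(g)$ and $C_\alpha(\pi(g))\subseteq C_\alpha(g)$.
\end{observation}

\begin{proof}
Only the last inclusion needs comment. Given an $\alpha$-code $\langle h_i\rangle$ for $p$, let $h'_i(x)$ be the value of $h_i$ at the restriction of $\pi_i(x)$ to level $0$. By \ref{arrow}(c), $\langle h'_i\rangle$ is an $\alpha$-code for $q$, and it yields the same function.
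\end{proof}

A chain of arrows $p_0\leftarrow p_1\leftarrow\cdots$ is \emph{complete} if $\bigcup_nJ^{p_n}_0=\mu$ and infinitely many of its arrows have stems of positive level. A complete chain has a unique \emph{thread}, that is, a sequence of branches $g_n$ of $p_n$ such that $g_{n+1}$ is sent to $g_n$. Indeed, at coordinate $i$ the branch $g_n$ must pass through the images of the roots of $Q^{p_k}_i$ for large $k$. These images form an increasing sequence of nodes of unbounded level.

\begin{definition}\label{model}
Let $\bbP_p$ be the set of finite chains of arrows $p=p_0\leftarrow\dots\leftarrow p_n$, ordered by end extension. A $V$-generic $G\subseteq\bbP_p$ is an infinite chain. It is complete, since we can always append an arrow $p_n/s\to p_n$. Let $\langle g_n:n<\omega\rangle$ be its thread, and put
\[
\cX=\bigcup_n\cX(g_n),\qquad C_\alpha=\bigcup_nC_\alpha(g_n),\qquad\Omega=(\cX,\langle C_\alpha:\alpha<\Lambda\rangle).
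\]
Let $N=V(\Omega)=\bigcup_\theta L(V^V_\theta\cup\operatorname{trcl}\{\Omega\})$.
\end{definition}

This is the least transitive model of ZF which includes $V$ and contains $\Omega$; see \cite{Gr}. Each member of $N$ is definable over a level of one of these hierarchies from ordinals and finitely many members of $V\cup\operatorname{trcl}\{\Omega\}$. Each member of $\operatorname{trcl}\{\Omega\}$ is definable from $\Omega$, a member of $V$, and $g_n$ for any large enough $n$. So there is a fixed operation $\Phi$, definable in $N$, such that every member of $N$ is $\Phi(\Omega,g_n,v)$ for some $v\in V$, where $n$ can be taken as large as we like.

\begin{convention}\label{conv}
A \emph{statement} $\varphi(g)$ is a formula interpreted in $N$, with parameters $\Omega$, $g$ and members of $V$. We write $p\Vdash\varphi$ if $\bbP_p$ forces $\varphi(g_0)$. For an arrow $\pi:q\to p$ we write $\pi\Vdash\varphi$ if $q\Vdash\varphi(\pi(g))$.

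By \ref{mono}, deleting finitely many initial terms of the chain does not change $\Omega$ or $N$. Also, the part of $\bbP_p$ below a condition with last system $q$ is a copy of $\bbP_q$. Hence a condition forces $\varphi(g_0)$ iff the composite of its arrows forces $\varphi$. This has the following consequences.
\begin{enumerate}
\item[(a)] If $\pi\Vdash\varphi$ then $\pi\circ\pi'\Vdash\varphi$. The arrows deciding $\varphi$ are dense. If no arrow into $p$ forces $\neg\varphi$, then $p\Vdash\varphi$.
\item[(b)] If $p/t\to p$ forces $\varphi$ for every $t\in R(m)$, then $p\Vdash\varphi$. This follows from (a) and \ref{basic}(1).
\item[(c)] If $p\Vdash\exists y\,\varphi(g,y)$, then for a dense set of arrows $\pi:q\to p$ there is $v\in V$ with $q\Vdash\varphi(\pi(g),\Phi(\Omega,g,v))$.
\item[(d)] To show that all members of $N$ have some property, it suffices to find, for every $p$ and $v$, an arrow into $p$ forcing that $\Phi(\Omega,g,v)$ has it.
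\end{enumerate}
\end{convention}

\begin{theorem}[Homogeneity]\label{hom}
Two arrows into $p$ with the same stem cannot force contradictory statements.
\end{theorem}

\begin{proof}
Suppose that $\pi^\varepsilon:q_\varepsilon\to p$, $\varepsilon<2$, have the same stem, $\pi^0\Vdash\varphi$ and $\pi^1\Vdash\neg\varphi$. Work in an extension of $V$ in which the dense subsets of $\bbP_{q_0}$ and $\bbP_{q_1}$ that lie in $V$ are listed in type $\omega$. We build generic chains for these two forcings which give the same $\Omega$ and the same branch of $p$.

By induction on $n$ we choose systems $r_n$, $q_{n+2}$ and nodes $t_n\in R^{r_n}(1)$. Let $r^-_n$ be $r_n/t_n$ restricted to the levels which are odd in $r_n$. We also choose arrows
\[
a_n:r_n\rest L_0\to q_{n+1},\quad b_n:r^-_n\to q_n,\quad c_n:q_{n+2}\to r^-_n,\quad d_n:r_{n+1}\to r_n .
\]
Regarding $c_n$ also as an arrow into $r_n$, we require:
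\begin{enumerate}
\item[$(*)_1$] $d_n$ and $c_n$ have the same stem;
\item[$(*)_2$] on branches, $d_n=c_n\circ a_{n+1}$, and $b_{n+1}=a_n\circ d_n$ on the branches through $t_{n+1}$.
\end{enumerate}

To start, apply \ref{amalg} to $\pi^1$, using the levels $L_0$, and $\pi^0$, using the levels $L_1$. This gives $r_0$, $a_0$ and an arrow $r_0\rest L_1\to q_0$. Choose any $t_0$, and let $b_0$ be the induced arrow on $r^-_0$. Then $\pi^0\circ b_0=\pi^1\circ a_0$ on the branches through $t_0$.

Suppose $r_n$, $t_n$, $a_n$ and $b_n$ are given, and let $\varepsilon<2$ have the parity of $n$. We already have a condition of $\bbP_{q_\varepsilon}$ ending in $q_n$. Append $b_n$ to it, and extend it further into the next dense set. Let $q_{n+2}$ be the last system, and let $c_n$ be the composite of the arrows added after $b_n$. Let $s$ be the stem of $c_n$ in $r_n$. Let $r^*$ be $r_n/s$ restricted to its root level and the levels which are even in $r_n$. Apply \ref{amalg} to $c_n$, using $L_0$, and $r^*\to r_n$, using $L_1$. This gives $r_{n+1}$, $d_n$ and $a_{n+1}$. Choose any $t_{n+1}$. The arrow $d_n$ sends odd levels to even levels, so its restriction to $r^-_{n+1}$ factors through $r_n\rest L_0$. Composing with $a_n$ gives $b_{n+1}$. This completes the construction.

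For each $\varepsilon$ we have built a $V$-generic chain for $\bbP_{q_\varepsilon}$. It passes through the $q_n$ with $n$ of the parity of $\varepsilon$. Let $g_n$ be the branch of $q_n$ in the thread of the relevant chain, and let $h_n=c_n(g_{n+2})$, a branch of $r_n$. Then $g_n=b_n(h_n)$, and by $(*)_2$
\[
d_nd_{n+1}(h_{n+2})=c_na_{n+1}d_{n+1}(h_{n+2})=c_nb_{n+2}(h_{n+2})=c_n(g_{n+2})=h_n .
\]
So the $h_n$ with $n$ even lie on a thread of the chain $\langle r_n,d_n:n<\omega\rangle$, and so do those with $n$ odd. This chain is complete: by $(*)_1$ its stems have odd level, and $J^{r_{n+1}}_0=J^{q_{n+2}}_0$. Its thread is therefore unique, so $h_n=d_n(h_{n+1})$ for all $n$. It follows that
\[
g_{n+1}=b_{n+1}(h_{n+1})=a_n(h_n),\qquad h_n=c_n(g_{n+2}).
\]
By \ref{mono}, $\cX(g_{n+1})\subseteq\cX(h_n)\subseteq\cX(g_{n+2})$, and likewise for each $C_\alpha$. So the two generic chains give the same $\Omega$ and the same $N$. Finally $\pi^0(g_0)=\pi^0b_0(h_0)=\pi^1a_0(h_0)=\pi^1(g_1)$. Thus $N$ satisfies both $\varphi$ and $\neg\varphi$ at this branch, a contradiction.
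\end{proof}

\begin{claim}\label{prikry}
Let $p$ be a system and $\varphi$ a statement.

1) For every stem $s$ some arrow with stem $s$ decides $\varphi$, and all such arrows decide it in the same way. Call this truth value ${\rm val}(s,\varphi)$.

2) Let $s_0$ be the trivial stem. For every shape of positive level, almost all stems $s$ of that shape satisfy ${\rm val}(s,\varphi)={\rm val}(s_0,\varphi)$.
\end{claim}

\begin{proof}
1) Uniqueness is \ref{hom}. For existence, replace $p$ by $p/s$, so that $s$ is trivial. By \ref{dense} there is a shape of positive level almost all of whose stems are stems of arrows deciding $\varphi$. For almost all of them the decision is the same. By \ref{glue} with $k=0$ and \ref{conv}(b), an arrow with trivial stem decides $\varphi$.

2) Otherwise almost all stems of that shape have the opposite value. By \ref{glue} and \ref{conv}(b), this value is forced by an arrow with trivial stem, contradicting part (1).
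\end{proof}

\section{Dependent choice and long ranks}

Fix any system, a generic chain starting from it, and the resulting model $N$. We prove that $N$ is as required in Theorem \ref{main}, using \ref{conv}(d) without further mention.

\begin{claim}\label{dc}
$N\models{\rm DC}$.
\end{claim}

\begin{proof}
A \emph{term} for a system $q$ is a function in $V$ which assigns, to each node $t$ of some fixed level of $R^q$, an arrow $\psi_t$ with source $q/t$ and a set $v_t$. Its value at a branch $g$ of $q$ is $\Phi(\Omega,\psi_t(g),v_t)$, where $t$ is the node of that level determined by $g$.

Suppose that $p_0$ forces that $y_0\in A$, and that $\prec$ is a relation on $A$ in which every element has a successor. Here $A$, $\prec$ and $y_0$ are given by terms. We choose in $V$, by induction on $k$, $k$-arrows $p_{k+1}\to p_k$ and terms $y_{k+1}$ for $p_{k+1}$ such that
\[
p_{k+1}\Vdash\ y_{k+1}\in A\ \wedge\ y_k\prec y_{k+1}.\leqno(*)_k
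\]
A term for an earlier system is evaluated at the image of the branch.

Given $p_k$ and $y_k$, let $\cD$ be the set of arrows $q\to p_k$ such that for some $v$, $q$ forces that $\Phi(\Omega,g,v)$ is a successor of $y_k$ in $A$. It is dense by \ref{conv}(c). By \ref{dense} there is a $k$-arrow $p_{k+1}\to p_k$ such that for each $t\in R^{p_{k+1}}(k+1)$, the arrow $p_{k+1}/t\to p_k$ factors through a member $q_t\to p_k$ of $\cD$. Let $\psi_t:p_{k+1}/t\to q_t$ be the factor, and let $v_t$ be a witness for $q_t$. This defines $y_{k+1}$, and $(*)_k$ holds by \ref{conv}(b).

Let $q$ and $\psi^k:q\to p_k$ be given by \ref{fuse}. The sequences of the arrows $\psi^k$ and of the terms $y_k$ belong to $V$. So $q$ forces that $\langle y_k(\psi^k(g)):k<\omega\rangle$ belongs to $N$. By the $(*)_k$, it forces that this is a $\prec$-chain starting at $y_0$.
\end{proof}

\begin{claim}\label{small}
$N$ and $V$ have the same sets of rank $<\sigma_0$.
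\end{claim}

\begin{proof}
By induction on rank, it suffices to show that for $\theta<\sigma_0$ every subset of $\theta$ in $N$ belongs to $V$. Let $p\Vdash x\subseteq\theta$, where $x=\Phi(\Omega,g,v)$. Let $x^*\in V$ be the set of $\xi<\theta$ such that ${\rm val}(s_0,\xi\in x)$ is ``true''. By \ref{prikry}(2) and \ref{basic}(2), there is a pruning $p'$ of $p$ such that ${\rm val}(s,\xi\in x)={\rm val}(s_0,\xi\in x)$ for all $\xi<\theta$ and all stems $s$ of $p'$ of positive level.

Suppose an arrow factoring through $p'$ forces $\xi\in x\bigtriangleup x^*$ for some $\xi$. Extend it so that its stem has positive level. That stem is a stem of $p'$, contradicting the choice of $p'$. So $p'\to p$ forces $x=x^*$.
\end{proof}

\begin{claim}\label{card}
Every cardinal $\ge\lambda$ of $V$ is a cardinal of $N$.
\end{claim}

\begin{proof}
Let $p$ force that $h=\Phi(\Omega,g,v)$ is a function from $\chi$ to $\zeta$. For a stem $s$ of $p$, let $h_s(\xi)=\beta$ if some arrow with stem $s$ forces $h(\xi)=\beta$. By \ref{hom}, $h_s$ is a partial function, and it belongs to $V$. Clearly $p\Vdash\Rang(h)\subseteq\bigcup_s\Rang(h_s)$. There are at most $\lambda$ stems, so $h$ is not onto $\zeta$ when $\zeta$ is a cardinal above $\chi$ and $\lambda$. Thus cardinals above $\lambda$ are preserved.

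Now let $\chi=\nu_i$ and $\zeta=\nu_i^+$. There are fewer than $\sigma_{i+1}$ possibilities for $h_s$. By \ref{box}(1) and \ref{basic}(2), there is a pruning $p'$ on whose stems $h_s$ depends only on the shape of $s$ and on $s\rest(i+1)$. At most $\nu_i$ functions $h_s$ then occur, so $p'\to p$ forces that $h$ is not onto. Hence each $\nu_i^+$ is a cardinal of $N$, and so is their supremum $\lambda$.
\end{proof}

\begin{claim}\label{long}
The sequence $\langle C_\alpha:\alpha<\Lambda\rangle$ satisfies clause (c) of Theorem \ref{main}.
\end{claim}

\begin{proof}
The sequence belongs to $N$, and $C_\alpha\subseteq\prod_{i<\mu}\rho_i$.

To see that $C_\alpha\ne\emptyset$, let $p$ be any system and let $i\notin J^p$. Let $P_i$ be the $i$-tree whose levels are copies of $\rho_i$, in which each node has its own copy as its only successor, and whose initial ultrafilter is $\{X\subseteq\rho_i:\alpha\in j_i(X)\}$. As $\alpha<j_i(\rho_i)$, the function with constant value $\alpha$ is a link from $R_i$ to $P_i$. Apply \ref{refl} to this link and $\tau_i$, for each $i\notin J^p$. Keep the frozen trees and apply \ref{basic}(3). We get an arrow $q\to p$. The maps $Q^q_i(0)\to P_i(0)=\rho_i$, completed arbitrarily on $J^q$, form an $\alpha$-code for $q$. By genericity some system of the chain has an $\alpha$-code.

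Now let $\alpha<\beta$, $f\in C_\alpha$ and $f'\in C_\beta$. By \ref{mono}, $f$ and $f'$ are given by an $\alpha$-code and a $\beta$-code for one system of the chain. Given any arrow with source $q$ into that system, pull these back to codes $\langle h_i\rangle$ and $\langle h'_i\rangle$ for $q$, as in the proof of \ref{mono}. For $i\notin J^q$, condition $(\boxplus)$ at the root gives
\[
\{x\in Q^q_i(0):h_i(x)<h'_i(x)\}\in W^{Q^q_i}_0 .
\]
Pruning $q$ to these sets forces that $f(i)<f'(i)$ for all $i$ outside the countable set $J^q$. By genericity the desired conclusion holds.
\end{proof}

Claims \ref{dc}--\ref{long} prove Theorem \ref{main}.

\begin{proof}[Proof of Conclusion \ref{concl}]
For (1) and (2) we work in $N$.

1) The filter $D$ contains the co-countable subsets of $Y$. So by induction on $\alpha$, $\rk_D(f\rest Y)\ge\alpha$ for every $f\in C_\alpha$. Each such function is everywhere below $\lambda$.

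2) Suppose $\langle P_\xi:\xi<\lambda\rangle$ witnesses $\lambda^{[\kappa]}=\lambda$. Let $c_\xi$ be the order isomorphism from $P_\xi$ onto an ordinal, which is less than $\kappa^+$. If $f\in C_\alpha$, then $f[\kappa]$ is covered by fewer than $\kappa$ of the $P_\xi$. As $\kappa$ is regular, for some $\xi$ the set $B=\{i<\kappa:f(i)\in P_\xi\}$ is unbounded in $\kappa$. The function $z=c_\xi\circ(f\rest B)$ belongs to $V_\sigma$. Fix in $V$ a well ordering of $\lambda\times V_\sigma$ in type $\lambda$. Assign to $\alpha$ the first pair $(\xi,z)$ arising in this way from some member of $C_\alpha$.

If $\alpha<\beta$ received the same pair, a member of $C_\alpha$ and a member of $C_\beta$ would agree on an uncountable set, contradicting (c). So $\Lambda$ injects into $\lambda$, contradicting (b).

3) Use a set forcing to arrange $2^{\aleph_n}=\aleph_{n+1}$ for all $n$. By the L\'evy--Solovay theorem a proper class of supercompact cardinals remains. Apply Theorem \ref{main} with $\mu=\aleph_\omega$. By (a) the cardinal arithmetic below $\aleph_\omega$ is unchanged. Now use (2), and use (1) for the co-bounded filters on the $\omega_n$, $n\ge1$.

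4) Let $\mu$ be the supremum of the first $\omega$ measurable cardinals. By (a), in $N$ they are still measurable and $V_\mu$ is well orderable. By (1), $\rk_D(\lambda)>\lambda$ for each of their measures $D$.
\end{proof}

The countability of the frozen set is built into our systems, since each tree has only $\omega$ levels with which to reflect it. So the method as it stands does not answer the first of the following questions.

\begin{question}
1) Let $\aleph_0<\kappa<\mu$ with $\mu$ strong limit. Can the revised GCH fail at $\mu$ in a model of ZF + DC$_\kappa$, or of ZF + DC + AC$_\kappa$?

2) What is the exact consistency strength of \ref{concl}(3)?

3) How small, in terms of the aleph function, can the least counterexample $\lambda$ be?
\end{question}

\begin{thebibliography}{Sh1005}

\bibitem[AK]{AK} A. W. Apter and P. Koepke, \emph{The consistency strength of choiceless failures of SCH}, J. Symbolic Logic 75 (2010), 1066--1080.

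\bibitem[FK]{FK} A. Fernengel and P. Koepke, \emph{An Easton-like theorem for Zermelo--Fraenkel set theory with the axiom of dependent choice}, arXiv:1812.00960.

\bibitem[Gi10]{Gi10} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem[Gi19]{Gi19} M. Gitik, \emph{Blowing up the power of a singular cardinal of uncountable cofinality}, J. Symbolic Logic 84 (2019), 1722--1743.

\bibitem[Gi20]{Gi20} M. Gitik, \emph{Extender-based forcings with overlapping extenders and negations of the Shelah weak hypothesis}, J. Math. Logic 20 (2020).

\bibitem[GK]{GK} M. Gitik and P. Koepke, \emph{Violating the singular cardinals hypothesis without large cardinals}, Israel J. Math. 191 (2012), 901--922.

\bibitem[GS]{GS} M. Gitik and S. Shelah, \emph{On certain indestructibility of strong cardinals and a question of Hajnal and Shelah}, Arch. Math. Logic 28 (1989), 35--42.

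\bibitem[Gr]{Gr} S. Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. 101 (1975), 447--490.

\bibitem[Ku]{Ku} K. Kunen, \emph{A model for the negation of the axiom of choice}, in: Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973, 489--494.

\bibitem[Ma]{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal? or A study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.

\bibitem[Sh460]{Sh460} S. Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. 116 (2000), 285--321.

\bibitem[Sh497]{Sh497} S. Shelah, \emph{Set theory without choice: not everything on cofinality is possible}, Arch. Math. Logic 36 (1997), 81--125.

\bibitem[Sh829]{Sh829} S. Shelah, \emph{More on the revised GCH and the black box}, Ann. Pure Appl. Logic 140 (2006), 133--160.

\bibitem[Sh835]{Sh835} S. Shelah, \emph{PCF without choice}, arXiv:math/0510229.

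\bibitem[Sh938]{Sh938} S. Shelah, \emph{PCF arithmetic without and with choice}, arXiv:0905.3021.

\bibitem[Sh955]{Sh955} S. Shelah, \emph{Pseudo PCF}, arXiv:1107.4625.

\bibitem[Sh1005]{Sh1005} S. Shelah, \emph{ZF + DC + AX$_4$}, arXiv:1411.7164.

\end{thebibliography}

\end{document}
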